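# Extinction of Fleming–Viot systems with singular drift: a proof by two test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieniek, Burdzy and Pal proved that a Fleming–Viot system with drift stronger than a Bessel drift becomes extinct for every number of particles. They also proved that two Bessel particles become extinct exactly when the dimension is negative. We give short proofs of both theorems at full strength, by applying Itô's formula to two explicit ratios of power sums.

## 1. The theorems, previous work, and what is new

Fix $N\ge2$ and independent Brownian motions $W^1,\dots,W^N$ on $[0,\infty)$. Between jumps, the particles $X=(X^1,\dots,X^N)$ satisfy
$$dX^i_t=dW^i_t+b(X^i_t)\,dt-dK^i_t .$$
We consider two models.

* **Bessel model.** The state space is $(0,\infty)$, $b(x)=\frac{\nu-1}{2x}$ with $\nu\in\mathbb R$, and $K^i=0$.
* **Strong drift model.** The state space is $(0,2]$ and $b(x)=-\frac1{\beta x^{\beta-1}}$ with $\beta>2$. The reflection term $K^i$ is continuous and nondecreasing, and it grows only when $X^i=2$.

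When particle $i$ reaches $0$, it *dies* and at once jumps onto another particle. Its successive targets are read from its own i.i.d. sequence, uniform on the labels $j\ne i$ and independent of everything else.

Almost surely no two particles die together. Indeed, the time to reach $0$ from $x$ is the time to reach $x/2$ plus an independent term. The former has no finite atoms, by Girsanov's theorem.

Let $\tau_n$ be the time of the $n$th jump, with $\tau_n=\infty$ if there is none, and let $\tau_\infty=\lim\tau_n$. *Extinction* is the event $\{\tau_\infty<\infty\}$. The main results of [BBP] are the following. Both hold for every initial configuration.

**Theorem 1.** *In the Bessel model:*

*(i) if $N=2$, then $\tau_\infty<\infty$ a.s. when $\nu<0$, and $\tau_\infty=\infty$ a.s. when $\nu\ge0$;*

*(ii) if $N\nu\ge2$, then $\tau_\infty=\infty$ a.s.*

**Theorem 2.** *In the strong drift model, for every $N\ge2$ and $\beta>2$, there is $\gamma=\gamma(N,\beta)>0$ such that*
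$$\mathbb P^x(\tau_\infty>t)\le 2e^{-\gamma t}\qquad\text{for all }t\ge0,\ x\in(0,2]^N .$$
*In particular, $\tau_\infty<\infty$ a.s.*

### Previous work

The case $N=2$, $\nu=-4$ is due to Bieniek, Burdzy and Finch [BBF]. The simplest complete proofs of Theorems 1 and 2 that I know of are the original ones in [BBP].

* Their proof of Theorem 1(i) starts from Pal's series for an exit density. It sums the series, computes a logarithmic moment through Student's distribution and the digamma function, and applies a convergence theorem for random series.
* Their proof of Theorem 2 uses Freidlin–Wentzell and ODE stability estimates, an induction over the descendants of the highest particle, and a sum over infinitely many scales. A separate argument brings the system close to the origin.

Kolb and Liesenfeld [KL] later gave an extinction criterion for the Bessel model. They showed that three particles survive even for some negative $\nu$.

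Kwaśnicki [K] proved non-extinction for two particles driven by a symmetric process with finite reference measure. That theorem does not cover the present models, whose reference measures are infinite. A recent preprint of Lin and Lu [LL] constructs bounded domains in which $N\ge3$ Brownian particles become extinct with positive probability.

### What is new

The new contribution is the proofs of Theorem 2 and Theorem 1(i). Write $S_q(x)=\sum_i x_i^q$.

* For Theorem 2, the ratio $S_p/S_\beta^N$ with $p=(N^2+1)\beta$ never increases at a jump, and the drift decreases it. This gives one supermartingale on the whole state space, which replaces all the steps listed above.
* For Theorem 1(i), the ratio $S_{2-\nu}/S_2$ is harmonic and is unchanged by jumps. The threshold $\nu=0$ follows without any exit distribution or special function.

The proof of Theorem 1(ii) keeps the idea of [BBP], which is to follow $|X|$. We also prove in full the auxiliary fact for which [BBP] refers to an argument in [BBF]. No result about Fleming–Viot systems is assumed.

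Section 5 is not needed for the two theorems. It shows that the same functions give somewhat more.

## 2. Itô's formula

Let $Q=[0,\infty)^N\setminus\{0\}$, and let
$$\mathcal L=\tfrac12\Delta+\sum_i b(x_i)\,\partial_i .$$
A *jump* $x\to x'$ replaces the zero coordinate of $x\in Q$ by another coordinate $x_j$. Thus
$$S_q(x')=S_q(x)+x_j^q\qquad(q>0).\tag{1}$$

Every test function $F$ below is $C^1$ on $Q$ and $C^2$ in its interior, and $\mathcal LF$ extends continuously to $Q$. Applying Itô's formula between consecutive jumps gives, for $t<\tau_\infty$,
$$
\begin{aligned}
F(X_t)=F(X_0)&+\int_0^t\nabla F(X_s)\cdot dW_s+\int_0^t\mathcal LF(X_s)\,ds\\
&-\sum_i\int_0^t\partial_iF(X_s)\,dK^i_s+\sum_{\tau_n\le t}\bigl(F(X_{\tau_n})-F(X_{\tau_n-})\bigr).
\end{aligned}\tag{2}
$$

We will also use a consequence of the compactness of $Q\cap\{|x|=1\}$. A continuous function on $Q$ that is homogeneous of degree $a$ is bounded in absolute value by a constant times $|x|^a$. If it is positive, it is also bounded below by a positive constant times $|x|^a$.

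## 3. Proof of Theorem 2

Put
$$p=(N^2+1)\beta,\qquad d=p-N\beta>0,\qquad R=\left(\frac{S_p}{S_\beta^{\,N}}\right)^{1/d}.$$
The function $R$ is positive, $C^2$ and homogeneous of degree $1$ on $Q$. It is a smooth substitute for the position of the highest particle. The denominator offsets the jumps of $S_p$. It costs little, because the drift moves each $x_i^\beta$ at the constant speed $-1$, however small $x_i$ is.

**Lemma 3.** *There are $c,C>0$, depending only on $N$ and $\beta$, such that:*

*(a) $R(x')\le R(x)$ for every jump $x\to x'$;*

*(b) $\partial_iR(x)\ge0$ whenever $x_i=\max_k x_k$;*

*(c) $|\nabla R|\ge c$;*

*(d) $\mathcal LR\le C$.*

*Proof.* Let $m=\max_kx_k$, so that $m^q\le S_q\le Nm^q$.

(a) By Bernoulli's inequality,
$$1+\frac{x_j^p}{S_p}\le1+\Bigl(\frac{x_j}m\Bigr)^{\beta}\le 1+\frac{Nx_j^\beta}{S_\beta}\le\Bigl(1+\frac{x_j^\beta}{S_\beta}\Bigr)^N .$$
By (1), this says that $R(x')^d\le R(x)^d$.

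(b) We have
$$\partial_iR=\frac Rd\left(\frac{p\,x_i^{p-1}}{S_p}-\frac{N\beta\,x_i^{\beta-1}}{S_\beta}\right).\tag{3}$$
If $x_i=m$, the bracket is at least $(p/N-N\beta)/m>0$.

(c) Euler's identity $x\cdot\nabla R=R$ gives $|\nabla R|\ge R/|x|\ge c$.

(d) By (3) and the inequality $S_p\le S_\beta S_{p-\beta}$,
$$\sum_i b(x_i)\,\partial_iR=\frac Rd\left(\frac{N^2}{S_\beta}-(N^2+1)\frac{S_{p-\beta}}{S_p}\right)\le-\frac{R}{d\,S_\beta}.\tag{4}$$
The function $\Delta R$ is homogeneous of degree $-1$, and $R/S_\beta$ is positive and homogeneous of degree $1-\beta$. Hence
$$\mathcal LR\le C'|x|^{-1}-c'|x|^{1-\beta}$$
for some $c',C'>0$. The right side is bounded above because $\beta>2$. ∎

*Proof of Theorem 2.* We use the classical exponential barrier. Set
$$\lambda=\frac{2(C+1)}{c^2},\qquad F=2-e^{-\lambda R},\qquad \gamma=\frac\lambda2\inf_{(0,2]^N}e^{-\lambda R}>0 .$$
Then $1\le F\le2$ and $\nabla F$ is bounded. By (c) and (d), on $(0,2]^N$,
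$$\mathcal LF=\lambda e^{-\lambda R}\Bigl(\mathcal LR-\frac\lambda2|\nabla R|^2\Bigr)\le-\lambda e^{-\lambda R}\le-2\gamma\le-\gamma F .$$

The jump term in (2) is nonpositive by (a). The reflection term is nonpositive by (b), since a particle at $2$ is a highest particle. The product rule therefore gives
$$e^{\gamma(t\wedge\tau_n)}\le e^{\gamma(t\wedge\tau_n)}F(X_{t\wedge\tau_n})\le2+\int_0^{t\wedge\tau_n}e^{\gamma s}\,\nabla F(X_s)\cdot dW_s .$$
The integral has mean zero. Taking expectations and letting $n,t\to\infty$ gives $\mathbb E^xe^{\gamma\tau_\infty}\le2$. Markov's inequality finishes the proof. ∎

This proof never uses the uniform choice of targets. The same bound holds for every non-anticipating rule for choosing the surviving particle to jump onto.

## 4. Proof of Theorem 1

We now work in the Bessel model. For a test function $F$ and $t<\tau_\infty$, put
$$M_t=\int_0^t\nabla F(X_s)\cdot dW_s,\qquad A_t=\int_0^t|\nabla F(X_s)|^2\,ds .$$
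Then $M$ is a continuous local martingale on $[0,\tau_\infty)$ with quadratic variation $A$. By the Dambis–Dubins–Schwarz theorem [RY, Ch. V, §1], $M_t=B_{A_t}$ for a standard Brownian motion $B$, possibly on an enlarged probability space. In particular,
$$\text{almost surely, }M_t\text{ does not tend to }-\infty\text{ as }t\uparrow\tau_\infty.\tag{5}$$
Indeed, $M$ converges if $A$ stays bounded, and otherwise $\limsup M_t=+\infty$.

### 4.1. Extinction can occur only at the origin

The next lemma is the analogue of [BBF, Lemma 5.2].

**Lemma 4.** *Almost surely on $\{\tau_\infty<\infty\}$, we have $X_t\to0$ as $t\uparrow\tau_\infty$.*

*Proof.* Fix $i$ and $0<u<v$. A particle jumps only from $0$. So each downcrossing of $[u,v]$ by $X^i$ contains a time interval $[s,t]$ on which $X^i$ moves continuously from $v$ to $u$ inside $[u,v]$. On that interval,
$$v-u\le|W^i_t-W^i_s|+\frac{|\nu-1|}{2u}(t-s).$$
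Since $W^i$ is uniformly continuous on $[0,\tau_\infty]$, the lengths $t-s$ are bounded away from zero. There are therefore only finitely many downcrossings. As $u$ and $v$ were arbitrary, $X^i_t$ has a limit $\ell_i\in[0,\infty]$.

Some particle $i$ dies infinitely often, so $\ell_i=0$. Almost surely its target sequence contains each $j\ne i$ infinitely often. Thus $X^i=X^j$ at a sequence of times increasing to $\tau_\infty$, and $\ell_j=0$. ∎

Combining (2), (5) and Lemma 4 gives a criterion for survival.

**Corollary 5.** *Suppose that $\mathcal LF\ge0$, that $F$ does not decrease at jumps, and that $F(x)\to-\infty$ as $x\to0$. Then $\tau_\infty=\infty$ a.s.*

*Proof.* On $\{\tau_\infty<\infty\}$ we would have $M_t\le F(X_t)-F(X_0)\to-\infty$. ∎

### 4.2. Part (ii)

The function $\log|x|$ increases at jumps, and
$$\mathcal L\log|x|=\frac{N\nu-2}{2|x|^2}.$$
So Corollary 5 applies when $N\nu\ge2$. ∎

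### 4.3. Part (i)

By part (ii), we may assume $\nu<1$. Direct differentiation gives, for any $N$,
$$\mathcal LS_{2-\nu}=0,\qquad x\cdot\nabla S_{2-\nu}=(2-\nu)S_{2-\nu},\qquad \mathcal L|x|^a=\tfrac a2(a+N\nu-2)|x|^{a-2}.$$
The product rule $\mathcal L(gh)=g\mathcal Lh+h\mathcal Lg+\nabla g\cdot\nabla h$ then yields
$$\mathcal L\bigl(|x|^aS_{2-\nu}\bigr)=\tfrac a2\bigl(a+2+(N-2)\nu\bigr)\,|x|^{a-2}S_{2-\nu}.\tag{6}$$

Take $N=2$ and $a=-2$. The function
$$f(x)=\frac{x_1^{2-\nu}+x_2^{2-\nu}}{x_1^2+x_2^2}$$
satisfies
$$\mathcal Lf=0,\qquad f(r,0)=f(0,r)=f(r,r)=r^{-\nu}.$$
So $f$ is harmonic, and jumps do not change it. Define
$$H=-\frac1\nu\log f\quad(\nu\ne0),\qquad H=\frac{x_1^2\log x_1+x_2^2\log x_2}{x_1^2+x_2^2}\quad(\nu=0),$$
where $0^2\log0=0$. Then $H$ is $C^1$ on $Q$, is unchanged by jumps, and satisfies
$$\mathcal LH=\frac\nu2|\nabla H|^2,\qquad H(rx)=H(x)+\log r\quad(r>0).\tag{7}$$

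For $\nu\ne0$, (7) follows from $\mathcal Lf=0$ and the homogeneity of $f$. It extends to $\nu=0$ by continuity. To see this, note that $\log f$ is smooth in $(\nu,x)$ for $x$ in the open quadrant and vanishes at $\nu=0$. Hence $-\nu^{-1}\log f$ extends smoothly to $\nu=0$, with the value given above.

The second identity in (7) shows that $\bigl|H(x)-\log|x|\bigr|\le\kappa$ for some constant $\kappa$. It also shows that $x\cdot\nabla H=1$.

**The case $\nu\ge0$.** Corollary 5 applies to $H$, so $\tau_\infty=\infty$ a.s.

**The case $\nu<0$.** Take $F=H$ in (2). By (7),
$$H(X_t)=H(X_0)+B_{A_t}+\frac\nu2A_t,\qquad t<\tau_\infty .$$
Since $x\cdot\nabla H=1$, we have $|\nabla H|^{-2}\le|x|^2\le e^{2\kappa+2H}$. Therefore
$$\tau_\infty=\int_0^{\tau_\infty}\frac{dA_t}{|\nabla H(X_t)|^2}\le e^{2\kappa+2H(X_0)}\int_0^\infty e^{2B_s+\nu s}\,ds .$$
The last integral is finite a.s., because $B_s/s\to0$ and $\nu<0$. ∎

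This completes the proofs of Theorems 1 and 2.

*Sources of the ideas.* Identity (6) is the classical Kelvin transform computation, and the last step is Lamperti's time change. Martingales between jumps were used for two Brownian particles in cones in [BBF]. A logarithmic map and a time change were used for $\nu=1$ in [BT].

## 5. Supplement: Bessel systems with any number of particles

The same functions weaken the hypothesis of Theorem 1(ii) from $N\nu\ge2$ to $\nu\ge0$. They also show that a large enough Bessel drift causes extinction. For $N=3$, the non-extinction result of [KL] goes further, to some negative $\nu$.

**Proposition 6.** *Consider the Bessel model with any $N\ge2$.*

*(a) If $\nu\ge0$, then $\tau_\infty=\infty$ a.s.*

*(b) There is $\nu_N<0$ such that $\mathbb E^x\tau_\infty<\infty$ for all $\nu\le\nu_N$ and all $x$.*

*Proof.* (a) By Theorem 1(ii), we may assume $0\le\nu<1$. Put
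$$k=1+\frac{(N-2)\nu}2,\qquad f=\frac{S_{2-\nu}}{S_2^{\,k}},\qquad H=-\frac1\nu\log f,$$
where $H$ is defined by continuity at $\nu=0$, as before. By (6), $\mathcal LH=\frac\nu2|\nabla H|^2\ge0$. By homogeneity, $H-(N-1)\log|x|$ is bounded. A jump multiplies $|x|$ by a factor in $[1,\sqrt2]$, so the jumps of $H$ are bounded.

Consider a jump onto particle $j$, and write $w_j=x_j^2/|x|^2$ and $\theta=1-\nu/2$. We have $x_j^{2-\nu}/S_{2-\nu}\le w_j^\theta$, since $\sum_l w_l^\theta\ge1$. By concavity, $1+w_j^\theta\le2^{1-\theta}(1+w_j)^\theta$. So (1) gives $f(x')/f(x)\le2^{\nu/2}(1+w_j)^{\theta-k}$. For $\nu>0$ this reads
$$H(x')-H(x)\ge\tfrac12\bigl((N-1)\log(1+w_j)-\log2\bigr),$$
and the same inequality holds at $\nu=0$ by continuity. The right side has nonnegative average over the $N-1$ targets, because $\prod_j(1+w_j)\ge1+\sum_jw_j=2$.

Centre each jump of $H$ by subtracting its average over the targets, and add these centred jumps to the stochastic integral in (2). Call the result $\widetilde M$. It is a local martingale up to each $\tau_n$, its jumps are bounded by a constant $J$, and
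$$\widetilde M_t\le H(X_t)-H(X_0).$$

For an integer $m\ge1$, let $\sigma=m\wedge\inf\{t<\tau_\infty:\widetilde M_t>m\}$. The process $m+J-\widetilde M$, stopped at $\tau_n\wedge\sigma$, is a nonnegative local martingale, so its mean is at most $m+J$. By Fatou's lemma, almost surely $\widetilde M_{\tau_n\wedge\sigma}$ does not tend to $-\infty$ as $n\to\infty$.

On $\{\tau_\infty<\infty\}$, however, Lemma 4 gives $\widetilde M_t\to-\infty$. Then $\widetilde M$ is bounded above, so $\sigma\ge\tau_\infty$ for large $m$. Hence this event has probability zero.

(b) Define $R$ as in Section 3, with $\beta=2$. Lemma 3(a) and inequality (4) remain valid. The Bessel drift is $1-\nu$ times the drift used in (4). So, for $\nu<1$,
$$\mathcal LR\le\frac{C'-(1-\nu)c'}{|x|},$$
where $c',C'>0$ depend only on $N$. Since $R\ge c|x|$ and $\nabla R$ is bounded,
$$\mathcal L(R^2)=2R\,\mathcal LR+|\nabla R|^2\le-1$$
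for all sufficiently negative $\nu$. By (2) with $F=R^2$,
$$t\wedge\tau_n\le R(x)^2+M_{t\wedge\tau_n}.$$
The right side is a nonnegative local martingale, hence a supermartingale. Therefore $\mathbb E^x\tau_\infty\le R(x)^2$. ∎

## References

[BBF] M. Bieniek, K. Burdzy and S. Finch, *Non-extinction of a Fleming–Viot particle model*, Probab. Theory Related Fields 153 (2012), 293–332.

[BBP] M. Bieniek, K. Burdzy and S. Pal, *Extinction of Fleming–Viot-type particle systems with strong drift*, Electron. J. Probab. 17 (2012), no. 11, 1–15; arXiv:1111.0078.

[BT] K. Burdzy and T. Tadić, *On the spine of two-particle Fleming–Viot process driven by Brownian motion*, arXiv:2111.07968.

[K] M. Kwaśnicki, *Fleming–Viot couples live forever*, arXiv:2307.04143.

[KL] M. Kolb and M. Liesenfeld, *On non-extinction in a Fleming–Viot-type particle model with Bessel drift*, Electron. J. Probab. 27 (2022), 1–28, doi:10.1214/22-EJP866.

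[LL] Y. Lin and T. Lu, *Branching explosion of Brownian Fleming–Viot systems*, arXiv:2610.18802.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
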